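\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\Add}{Add}
\newcommand{\force}{\Vdash}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\mb}{\mathbb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{frontmatter}

\title{A short proof of the consistency of square with Delta reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fontanella and Hayut showed that, relative to infinitely many supercompact cardinals, $\Delta_{\aleph_{\omega^2},\aleph_{\omega^2+1}}$ is consistent with $\square(\aleph_{\omega^2+1})$. We give a short self-contained proof. It uses a Prikry forcing with independent coordinates and no guiding generics, and it finds the reflecting subalgebra by counting names.
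\end{abstract}

\begin{keyword}
Delta reflection, square, supercompact cardinals, Prikry forcing.
\MSC[2020]{Primary: 03E35. Secondary: 03E05, 03E55}
\end{keyword}

\end{frontmatter}

\section{Introduction}

Reflection principles allow a small cardinal to behave in some respects like a large one. A particularly strong example is the \emph{Delta reflection} of Magidor and Shelah \cite{MS}, which asks that stationary sets reflect inside subalgebras of regular order type. They forced it at $\aleph_{\omega^2+1}$ from infinitely many supercompact cardinals, and so obtained a model where all almost free Abelian groups of that size are free.

Todor\v{c}evi\'c's principle $\square(\kappa)$ \cite{Tod} points in the opposite direction: it yields, for example, two stationary subsets of $\kappa$ with no common reflection point (see \cite{HLH}). Nevertheless, Fontanella and Hayut \cite{FH} proved that the two principles can hold together at $\aleph_{\omega^2+1}$. Lambie-Hanson and Rinot \cite{LHR} later applied this model to the coloring and chromatic numbers of graphs.

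In this paper we give a simpler proof of the theorem of Fontanella and Hayut, from the same hypothesis. We keep the strategy of \cite{FH}, which is the only earlier proof we know. One adds a square sequence, shoots clubs as in \cite[Section 10]{CFM} so that every stationary set survives some generic thread, and verifies reflection in the presence of the thread. The quotient modulo finite changes comes from \cite{FM,FH}. The pattern of collapses, and the idea of reflecting an auxiliary stationary set in an extension by a tail of the collapses, come from \cite{MS}. There are three main changes.

First, in \cite{MS,FH} the name for an algebra is replaced by an algebra of terms, living in a further generic extension. One has to show that this algebra is well ordered, compute its order type, and match a part of it with a true subalgebra. We do not build such an algebra. To control the order type of a subalgebra of $\lambda^+$ it is enough to count its elements below $\lambda$, and these have names of rank less than $\lambda$, of which there are only $\lambda$ many. This treats Delta reflection as a form of Chang's conjecture; see \cite{EH,Hay} for related arguments about Chang's conjecture, with collapses of the same shape.

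Second, we replace the forcing of Magidor and Shelah by a product of one-point Prikry forcings, without guiding generics. We need a single Prikry lemma, whose proof uses no diagonal intersections, and the chain condition of the quotient takes a few lines.

Third, we construct no automorphisms of the club shooting iteration. Each proper initial segment of it, followed by the thread, is just Cohen forcing.

No result of \cite{FH}, \cite{FM} or \cite{MS} is assumed.

\section{Preliminaries and notation}

We write $p\le q$ when $p$ is the stronger condition. A poset is \emph{$\kappa$-closed} if its decreasing sequences of length less than $\kappa$ have lower bounds. $\Coll(\delta,\theta)$ is the tree $\theta^{<\delta}$ ordered by extension, and $\Add(\kappa,1)=\Coll(\kappa,\kappa)$. Products have full support, and limit ordinals are nonzero. We write $\acc(C)$ for the set of accumulation points of $C$ below $\sup C$.

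\begin{definition}
Let $\lambda$ be a singular cardinal. A set $B\subseteq\lambda^+$ \emph{reflects} $S$ if the order type of $B$ is a regular uncountable cardinal below $\lambda$ and $S\cap B$ is stationary in $\sup B$. The principle $\Delta_{\lambda,\lambda^+}$ says that, whenever $S\subseteq\lambda^+$ is stationary, every algebra on $\lambda^+$ with fewer than $\lambda$ finitary operations has a subalgebra that reflects $S$.
\end{definition}

\begin{definition}
A sequence $\langle C_\alpha\rangle$, indexed by an initial segment of the limit ordinals, is \emph{coherent} if each $C_\alpha$ is a club in $\alpha$ and $C_\beta=C_\alpha\cap\beta$ for $\beta\in\acc(C_\alpha)$. If its length is a regular uncountable $\kappa$, a \emph{thread} is a club $D\subseteq\kappa$ with $D\cap\alpha=C_\alpha$ for all $\alpha\in\acc(D)$. The principle $\square(\kappa)$ says that some coherent sequence of length $\kappa$ has no thread.
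\end{definition}

There is at most one thread, since two clubs in $\kappa$ have unboundedly many accumulation points in common.

We use the following standard facts, where $\kappa$ is regular and uncountable (see \cite{Cum} for background).
\begin{itemize}
\item (Easton's lemma) If $\mb B$ is $\kappa$-c.c.\ and $\mb E$ is $\kappa$-closed, then $\mb B$ is $\kappa$-c.c.\ in $V^{\mb E}$, and $V^{\mb B\times\mb E}$ has the same sequences of ordinals of length less than $\kappa$ as $V^{\mb B}$.
\item In a $\kappa$-c.c.\ forcing, every name for a club of $\kappa$ is forced to contain some fixed club of the ground model.
\item Fewer than $\kappa$ members of a generic filter for a $\kappa$-closed forcing have a lower bound in that filter.
\end{itemize}

The next lemma is the well-known uniqueness of the collapse (see \cite[Section 14]{Cum}). We include the usual proof, because our posets need not be separative.

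\begin{lemma}\label{unique}
Let $\delta\le\theta$ be uncountable cardinals with $\delta$ regular. Suppose that $\mb R$ is $\delta$-closed, has size $\theta$, forces $|\theta|=\delta$, and has an antichain of size $\theta$ below every condition. Then $\mb R$ and $\Coll(\delta,\theta)$ have isomorphic dense subsets.
\end{lemma}

\begin{proof}
Let $\dot g$ name a map of $\delta$ onto the generic filter. We choose $r_\sigma\in\mb R$, for $\sigma\in\theta^{<\delta}$ of successor length, by recursion. Given $\sigma$ of any length $\zeta<\delta$, let $O_\sigma$ be the set of lower bounds of $\{r_{\sigma\restr(\iota+1)}:\iota<\zeta\}$, which is nonempty by closure. Let $\langle r_{\sigma\cat\beta}:\beta<\theta\rangle$ list without repetition a maximal antichain of $O_\sigma$, each of whose members decides $\dot g(\zeta)$ and extends the value it decides.

The map $\sigma\mapsto r_\sigma$ is an order embedding. By induction each level is a maximal antichain of $\mb R$, since by closure any condition can be extended below a member of each earlier level, and hence into some $O_\sigma$. Finally, any $r$ has an extension forcing $\dot g(\zeta)=r$ for some $\zeta$. A member of level $\zeta+1$ compatible with this extension decides the same value, so it lies below $r$.
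\end{proof}

Given $\lambda$, fix a binary operation $h$ on $\lambda^+$ such that $h(\beta,\cdot)$ maps $\beta$ injectively into $\lambda$ for each $\beta$. The following observation is familiar from Chang's conjecture.

\begin{lemma}\label{type}
Let $\rho$ be an infinite cardinal, and let $B\subseteq\lambda^+$ be closed under $h$ with $|B\cap\lambda|<\rho$. If $X\subseteq B$ has order type $\rho$, then $B$ has order type $\rho$ and $\sup B=\sup X$.
\end{lemma}

\begin{proof}
For $\beta\in B$ we have $|B\cap\beta|\le|B\cap\lambda|<\rho$. So $B$ has order type at most $\rho$, and no proper initial segment of $B$ contains $X$.
\end{proof}

\section{Definition of the model}

Our goal is the following theorem.

\begin{theorem}[Fontanella and Hayut]\label{main}
If the theory $\mathrm{ZFC}$ + ``there are infinitely many supercompact cardinals'' is consistent, then so is
\[\mathrm{ZFC}+\Delta_{\aleph_{\omega^2},\aleph_{\omega^2+1}}+\square(\aleph_{\omega^2+1}).\]
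\end{theorem}

Let $\kappa_0<\kappa_1<\cdots$ be supercompact, with supremum $\lambda$. By Laver's preparation \cite{Lav} (see \cite{Apt} for many cardinals at once), we may assume that each $\kappa_n$ remains supercompact after any $\kappa_n$-directed closed forcing. This is still true after forcing with $\Add(\lambda^+,1)*\Add(\lambda^{++},1)$, so we may also assume that $2^\lambda=\lambda^+$ and $2^{\lambda^+}=\lambda^{++}$. Call this model $V$, and let $\mb A=\Add(\lambda^+,1)^V$.

We will define a Prikry forcing $\mb P$ that turns $\lambda$ into $\aleph_{\omega^2}$. It splits into a forcing $\mb F$ that adds no $\lambda$-sequences, followed by a $\lambda^+$-c.c.\ forcing. The final model is obtained by inserting between these two steps a forcing $\mb Q$ that adds the square sequence. We begin with $\mb Q$.

\subsection{The square sequence and the stationary sets}\label{sub:square}

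Here we work in any model in which $\kappa$ is regular and uncountable, $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\kappa^+$.

Let $\mb S$ consist of the coherent sequences $c=\langle c_\alpha\rangle$ that have a last index $\gamma^c<\kappa$, ordered by extension. In the extension by $\mb S$, let $\mb T$ be the set of indices of the generic sequence $\langle C_\alpha\rangle$, where $\gamma'$ is strictly stronger than $\gamma$ if $\gamma\in\acc(C_{\gamma'})$. By coherence $\mb T$ is a tree.

Given $c$ and a limit $\gamma\le\gamma^c$, we can extend $c$ by placing at $\gamma^c+\omega$ the club
\begin{equation}\label{step}
c_\gamma\cup\{\gamma\}\cup\{\gamma^c+k:0<k<\omega\}.
\end{equation}
The new index is an immediate extension of $\gamma$ in $\mb T$. We can do this twice with the same $\gamma$, so $\mb T$ is forced to be atomless.

\begin{definition}
By recursion we define posets $\mb Q_\xi$ for $\xi\le\kappa^+$, and choose $\mb Q_i*\mb T$-names $\dot E_i$ for clubs of $\kappa$, for $i<\kappa^+$. Let $\dot Z_i$ be the $\mb Q_i$-name for
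\[\{\beta<\kappa:\text{some condition of $\mb T$ forces }\beta\in\dot E_i\}.\]
A condition of $\mb Q_\xi$ is a pair $(c,r)$, where $c\in\mb S$ and $r$ is a function on a subset of $\xi$ of size less than $\kappa$, such that for each $i\in\dom r$,
\begin{enumerate}
\item $r(i)$ is a closed bounded subset of $\kappa$, possibly empty;
\item $(c,r\restr i)$ belongs to $\mb Q_i$ and forces $r(i)\subseteq\dot Z_i$.
\end{enumerate}
A stronger condition extends $c$, enlarges $\dom r$ and end-extends each $r(i)$. We let $\mb Q=\mb Q_{\kappa^+}$.
\end{definition}

Restriction shows that $\mb Q_i$ is a complete subposet of $\mb Q_\xi$ for $i<\xi$. We identify $\mb Q_\xi*\mb T$ with its dense set of triples $(c,r,\gamma)$ in which $\gamma\le\gamma^c$. For $\xi<\kappa^+$ this set has size $\kappa$. Since $2^\kappa=\kappa^+$, the usual bookkeeping lets us arrange that
\begin{equation}\label{book}
\parbox{0.82\textwidth}{for each $\xi<\kappa^+$, every $\mb Q_\xi*\mb T$-name for a club of $\kappa$ is equivalent to $\dot E_i$ for some $i\ge\xi$.}
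\end{equation}
If $r$ and $r'$ agree on their common domain, then $(c,r\cup r')$ is a common extension of $(c,r)$ and $(c,r')$. So $\mb Q$ is $\kappa^+$-c.c.\ by the $\Delta$-system lemma.

Call $(c,r,\gamma)$ \emph{tight} if $\gamma=\gamma^c$ and, for every $i\in\dom r$, the set $r(i)$ is nonempty and $(c,r\restr i,\gamma)\force\max r(i)\in\dot E_i$.

\begin{lemma}\label{tight}
For $\xi\le\kappa^+$, the tight triples form a $\kappa$-closed dense subset of $\mb Q_\xi*\mb T$.
\end{lemma}

\begin{proof}
Consider a decreasing sequence of fewer than $\kappa$ tight triples. Take the union of their coherent sequences. If it has no last index, put on top the union of their last clubs, which end-extend one another. This gives $c\in\mb S$. For each coordinate $i$ that occurs, let $r(i)$ be the closure of the union of the sets at $i$. We check by induction on $i\le\xi$ that $(c,r\restr i,\gamma^c)$ is a tight lower bound of the restrictions to $i$. Limit stages are immediate. If this holds at $i\in\dom r$, then $(c,r\restr i,\gamma^c)$ forces all the earlier maxima at coordinate $i$ into $\dot E_i$, and so it forces $\max r(i)\in\dot E_i$. In particular $(c,r\restr i)\force r(i)\subseteq\dot Z_i$, and the claim holds at $i+1$.

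We prove density by induction on $\xi$. Given $(c,r,\gamma)$, use \eqref{step} to get a tight triple $(c',\emptyset,\gamma^c+\omega)$ below $(c,\emptyset,\gamma)$. Starting from it, build a decreasing sequence of tight triples by going through $\dom r$ in increasing order. When we reach $i$, the triples built so far lie in $\mb Q_i*\mb T$ and have a tight lower bound there, which extends $(c,r\restr i,\gamma)$. By the induction hypothesis, extend it to a tight triple of $\mb Q_i*\mb T$ that forces some $\beta>\sup r(i)$ into $\dot E_i$. Then add the coordinate $i$ with value $r(i)\cup\{\beta\}$. A tight lower bound of the whole sequence extends $(c,r,\gamma)$.
\end{proof}

\begin{coroll}\label{Q}
The following hold.
\begin{enumerate}
\item For $\xi<\kappa^+$, the forcing $\mb Q_\xi*\mb T$ is equivalent to $\Add(\kappa,1)$.
\item $\mb Q$ forces that every $\dot Z_i$ contains a club.
\item The generic coherent sequence has length $\kappa$, and a generic filter for $\mb T$ is the set of accumulation points of a thread.
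\end{enumerate}
\end{coroll}

\begin{proof}
(1) The poset of tight triples is $\kappa$-closed, atomless and of size $\kappa$. Splitting off a condition at each step of a decreasing $\kappa$-sequence gives an antichain of size $\kappa$ below any condition. Now apply Lemma~\ref{unique}.

(2) In the density argument we may first put $i$ into $\dom r$, and we may take $\beta$ as large as we like. So the union of the generic sets $r(i)$ is a club inside $Z_i$.

(3) The density argument increases $\gamma^c$, so by closure every triple has tight extensions with arbitrarily large last index. Hence a generic $T\subseteq\mb T$ is unbounded in $\kappa$, and $D=\bigcup_{\gamma\in T}C_\gamma$ is a thread with $\acc(D)=T$.
\end{proof}

\subsection{The Prikry forcing}\label{sub:prikry}

We return to $V$. Put
\[\theta_n=2^{\kappa_n},\qquad\delta_0=\omega_1,\qquad\delta_{n+1}=\theta_n^+,\qquad\mb C_n=\prod_{m\ge n}\Coll(\delta_m,\theta_m).\]
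For each $m\ge n$, the poset $\mb C_n$ is the product of a $\delta_m$-closed forcing and a forcing of size less than $\delta_m$. So it preserves $\delta_m$ and forces $\cf((\lambda^+)^V)\ge\delta_m$. As $\lambda$ is singular, $\mb C_n$ preserves $\lambda^+$. It follows that
\begin{equation}\label{arith}
\mb C_{n+1}\text{ forces }(\lambda^+)^V=(2^{\kappa_n})^{+\omega+1}.
\end{equation}

\begin{lemma}\label{measures}
For each $n$ there is a normal measure $U_n\in V$ on $\kappa_n$ with the following property. In every extension by $\mb A\times\mb C_{n+1}$ there is a $\lambda^+$-supercompactness embedding $j$ with critical point $\kappa_n$ such that $\kappa_n\in j(Y)$ for all $Y\in U_n$.
\end{lemma}

\begin{proof}
This forcing is $\theta_n^+$-directed closed. So $\kappa_n$ is supercompact in the extension, and the normal measure $U_n$ derived from a $\lambda^+$-supercompactness ultrapower belongs to $V$. Some condition forces that $\check U_n$ arises in this way. The forcing is weakly homogeneous, so every condition does.
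\end{proof}

Fix these measures. The rest of this subsection uses only that each $U_n$ is a normal measure on $\kappa_n$. For a cardinal $\alpha\in(\delta_n,\kappa_n)$ let
\[\rho(\alpha)=(2^\alpha)^{+\omega+1},\qquad\mb L_n(\alpha)=\Coll(\delta_n,2^\alpha)\times\Coll(\rho(\alpha)^+,\theta_n).\]

\begin{definition}
An \emph{$n$-entry} is a function $x$ on a set of cardinals in $(\delta_n,\kappa_n)$, with $x(\alpha)\in\mb L_n(\alpha)$. We let $y\le x$ if $\dom y\subseteq\dom x$ and $y(\alpha)\le x(\alpha)$ for all $\alpha\in\dom y$. An entry is a \emph{point} if its domain is a singleton. Let $\mb U_n$ be the poset of $n$-entries with domain in $U_n$, and let $\mb D_n=\prod_{m\ge n}\mb U_m$.

A \emph{stem of length $n$} is a sequence $\langle y_m:m<n\rangle$ in which each $y_m$ is an $m$-entry and a point. The conditions of $\mb P$ are the sequences $s\cat d$, where $s$ is a stem of some length $n$ and $d\in\mb D_n$. We call $n$ the \emph{length} of the condition. The order is coordinatewise.
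\end{definition}

We write $p_{\ge m}$ for the restriction of a sequence $p$ to $[m,\omega)$. There are $\theta_n$ many $n$-entries, so there are fewer than $\delta_n$ stems of length $n$. Both $\mb U_n$ and $\mb D_n$ are $\delta_n$-closed.

\begin{lemma}\label{tail}
$\mb D_n$ is equivalent to $\mb C_n$.
\end{lemma}

\begin{proof}
It suffices to apply Lemma~\ref{unique} to each $\mb U_m$, with $\delta=\delta_m$ and $\theta=\theta_m$. The ultrapower $N$ by $U_m$ is closed under $\kappa_m$-sequences. Hence sending $x$ to the first coordinate of $[x]_{U_m}$ projects $\mb U_m$ onto $\Coll(\delta_m,(2^{\kappa_m})^N)$, and $(2^{\kappa_m})^N\ge\theta_m$. This provides both the collapse and the antichains.
\end{proof}

Let $\varphi$ be a sentence of the forcing language of $\mb P$. Say that $d\in\mb D_n$ \emph{reduces} $\varphi$ if, for every $p$ of length at least $n$ with $p_{\ge n}\le d$,
\[p\force\varphi\quad\text{implies}\quad(p\restr n)\cat d\force\varphi.\]
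For a generic $G\subseteq\mb P$, let $G_n$ be the set of stems of length $n$ that are initial segments of members of $G$. If $d$ reduces $\varphi$ and $G$ contains some $q$ with $q_{\ge n}\le d$, then
\begin{equation}\label{read}
V[G]\models\varphi\iff\exists u\in G_n\ (u\cat d\force\varphi).
\end{equation}
The following is our form of the Prikry property; compare \cite[Section 1]{Git}.

\begin{lemma}\label{prikry}
The conditions that reduce $\varphi$ form a dense open subset of $\mb D_n$.
\end{lemma}

\begin{proof}
Openness is clear. For a stem $u$ of length $m\ge n$, consider the $e\in\mb D_m$ such that either $u\cat e\force\varphi$, or $u\cat e'\force\varphi$ for no $e'\le e$ in $\mb D_m$. They form a dense open set. By closure, so does the intersection $O_m$ of these sets over all stems of length $m$. Start with any member of $\mb D_n$ and, for $m=n,n+1,\dots$ in turn, strengthen its coordinates from $m$ on to enter $O_m$. Each coordinate changes finitely often, so we obtain $e\in\mb D_n$ with $e_{\ge m}\in O_m$ for all $m\ge n$.

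Call a stem $u$ of length $m\ge n$ \emph{good} if $u\cat e_{\ge m}\force\varphi$. By the choice of $e$, it is enough for this that $u\cat e'\force\varphi$ for some $e'\le e_{\ge m}$ in $\mb D_m$.

For a stem $u$ of length $m\ge n$, consider the $x\in\mb U_m$ such that $u\cat y$ is good either for all points $y\le x$ or for none. They form an open set, and we claim that it is dense. Given $x$, let $Y$ be the set of $\alpha$ for which some point $y_\alpha\le x$ with domain $\{\alpha\}$ makes $u\cat y_\alpha$ good. If $Y\in U_m$, take $\bigcup_{\alpha\in Y}y_\alpha$. Otherwise remove $Y$ from the domain of $x$. By closure we may therefore choose $d\le e$ in $\mb D_n$ such that each $d(m)$ lies in all these sets.

Suppose that $u$ has length $m\ge n$ and that $u\cat y$ is good for some point $y\le d(m)$. Then this is so for all such $y$. Hence every extension of $u\cat d_{\ge m}$ of length greater than $m$ forces $\varphi$. So $u\cat d_{\ge m}\force\varphi$, and $u$ is good.

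Now let $p\force\varphi$, where $p$ has length at least $n$ and $p_{\ge n}\le d$. The stem of $p$ is good. Removing its last points one at a time, we find that $p\restr n$ is good, so $(p\restr n)\cat d\force\varphi$.
\end{proof}

\begin{lemma}\label{cardinals}
Let $G\subseteq\mb P$ be generic, and let $\{\alpha_n\}$ be the domain of its points at coordinate $n$. In $V[G]$ we have $\lambda=\aleph_{\omega^2}$. Moreover, each $\rho(\alpha_n)^V$ remains regular, and its stationary subsets from $V$ remain stationary.
\end{lemma}

\begin{proof}
Let $p\in\mb P$ and let $\dot z$ name a subset of some $\mu<\lambda$. Take $m$ above the length of $p$ with $\mu<\delta_m$. By Lemma~\ref{prikry} and closure, we can strengthen $p_{\ge m}$ to reduce ``$\beta\in\dot z$'' for all $\beta<\mu$. By \eqref{read}, every bounded subset of $\lambda$ in $V[G]$ therefore lies in some $V[G_m]$, which is a generic extension by $\prod_{i<m}\mb L_i(\alpha_i)$.

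Fix $n<m$, and compute cardinal arithmetic in $V$. This finite product factors into a $\delta_n$-closed forcing and a forcing of size less than $\delta_n$, so it preserves $\delta_n$. It also factors into a $\rho(\alpha_n)^+$-closed forcing and a forcing of size $2^{\alpha_n}$. So it preserves the cardinals in $(2^{\alpha_n},\rho(\alpha_n)^+]$, the regularity of $\rho(\alpha_n)$, and its stationary subsets. The other cardinals in $(\delta_n,\delta_{n+1})$ are collapsed by $\mb L_n(\alpha_n)$. Thus the cardinals of $V[G]$ in each interval $[\delta_n,\delta_{n+1})$ have order type $\omega+3$, and $\lambda=\aleph_{\omega^2}$.
\end{proof}

Let $\mb F$ be $\mb D_0$ modulo eventual equality, with $[d]\le[e]$ if $d(m)\le e(m)$ for all large $m$. A member $p$ of $\mb P$ or of $\mb D_n$ determines a class $[p]\in\mb F$. Any class below $[p]$ is obtained by strengthening a tail of $p$, so these maps are projections. For a generic $K\subseteq\mb F$, we write $\mb P/K$ and $\mb D_n/K$ for the quotients, that is, the subposets of those $p$ with $[p]\in K$.

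\begin{lemma}\label{quotient}
$\mb F$ adds no $\lambda$-sequences of ordinals, and the posets $\mb P/K$ and $\mb D_n/K$ are $\lambda^+$-c.c.\ in $V[K]$. In particular, $\mb P$ preserves $\lambda^+$.
\end{lemma}

\begin{proof}
As a projection of every $\mb D_n$, the forcing $\mb F$ adds no sequences of length less than $\lambda$. A $\lambda$-sequence is the union of an $\omega$-sequence of shorter ones, so none of these is added either.

Let $H$ be $\mb D_0/K$-generic over $V[K]$. Then $H$ is $\mb D_0$-generic over $V$, so $\lambda^+$ is preserved in $V[H]$ by Lemma~\ref{tail}. For each $p\in\mb P/K$ there are $d\in H$ and $m$ above the length of $p$ with $d_{\ge m}\le p_{\ge m}$. In $V[H]$, label $p$ by such a finite sequence $p\restr m$. There are only $\lambda$ labels. Since $H$ is a filter, two conditions with the same label have a common extension of the form $(p\restr m)\cat d_{\ge m}$ with $d\in H$, and it lies in $\mb P/K$. So $\mb P/K$ has no antichain of size $\lambda^+$, even in $V[H]$. The same argument, with $m\ge n$, applies to $\mb D_n/K$.
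\end{proof}

\section{Delta reflection and square at \texorpdfstring{$\aleph_{\omega^2+1}$}{aleph omega squared plus one}}

We first prove reflection in the presence of a Cohen subset of $\lambda^+$. Afterwards the Cohen set will be supplied by the thread.

\begin{proposition}\label{reflection}
$\mb A\times\mb P$ forces $\Delta_{\lambda,\lambda^+}$.
\end{proposition}

\begin{proof}
Work in an extension $V_1$ of $V$ by $\mb A$. It has no new $\lambda$-sequences, so the posets of Subsection~\ref{sub:prikry} are unchanged, and \eqref{arith}, \eqref{read} and Lemmas~\ref{tail}--\ref{quotient} hold over $V_1$.

Let $p\in\mb P$ force that $\dot S\subseteq\lambda^+$ is stationary and that $\dot{\mathfrak A}$ is an algebra on $\lambda^+$ with at most $\nu$ operations, where $\omega\le\nu<\lambda$. We may assume that $\dot S$ consists of limit ordinals and that $h$ is one of the operations. We look for $q\le p$ forcing that some subalgebra reflects $\dot S$.

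For $X\subseteq\lambda^+$, let $I(X)$ be the set of pairs $(i,w)$ where $i<\nu$ and $w$ is a nonempty finite subset of $X$. Choose names $\dot b_a$, for $a\in I(\lambda^+)$, such that $p$ forces $\langle\dot b_{(i,w)}:i<\nu\rangle$ to list the subalgebra generated by $w$. The subalgebra generated by a nonempty set $X$ is then $\{b_a:a\in I(X)\}$.

\medskip\noindent\emph{Step 1: a stationary set in the extension by a tail.}
Take for a moment a generic $G\ni p$, and let $K\subseteq\mb F$ be the induced generic filter. For each $\eta\in\dot S^G$ choose $p^\eta\le p$ in $G$ that forces $\eta\in\dot S$, of length $n_\eta$ so large that $\nu$ and $\cf^{V_1}(\eta)$ are below $\kappa_{n_\eta}$. There are only $\lambda$ possibilities for $p^\eta\restr(n_\eta+1)$. So on a stationary set $S_0$ it has a constant value $s\cat x$, where $s$ is a stem of length $n$ and $x\in\mb U_n$. Note that $\nu<\kappa_n$.

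For a generic $H\subseteq\mb D_{n+1}$, let $S^*$ be the set of $\eta<\lambda^+$ such that $\cf^{V_1}(\eta)<\kappa_n$ and
\[\exists d\in H\ (s\cat x\cat d\le p\ \text{ and }\ s\cat x\cat d\force\eta\in\dot S).\]
We claim that some condition of $\mb D_{n+1}$ forces over $V_1$ that $\dot S^*$ is stationary. Otherwise, by the chain condition in Lemma~\ref{quotient}, there is a club $C\in V_1[K]$ that $\mb D_{n+1}/K$ forces to be disjoint from $\dot S^*$. Take $\eta\in S_0\cap C$. Then $p^\eta_{\ge n+1}$ belongs to $\mb D_{n+1}/K$ and forces $\eta\in\dot S^*$, a contradiction.

We now discard $G$, and fix a $V_1$-generic $H\subseteq\mb D_{n+1}$ for which $S^*$ is stationary in $V_1[H]$.

\medskip\noindent\emph{Step 2: small names.}
Work in $V_1[H]$. Let $a\in I(\lambda^+)$ and $m>n$. By Lemma~\ref{prikry} and the $\delta_m$-closure of $\mb D_m$, we can choose $d^{a,m}\in H$ such that $d^{a,m}_{\ge m}$ reduces ``$\dot b_a=\beta$'' for all $\beta<\kappa_{m-1}$. Let $\tau(a,m)$ be the set of pairs $(u,\beta)$ such that $u$ is a stem of length $m$, $\beta<\kappa_{m-1}$, and
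\[u\cat d^{a,m}_{\ge m}\force\dot b_a=\beta\]
in the sense of $V_1$. This set has rank less than $\lambda$. Since $|V_\lambda|=\lambda$, the function $\tau$ takes at most $\lambda$ values.

\medskip\noindent\emph{Step 3: reflection.}
We claim that in $V_1[H]$ there are $\alpha\in\dom x$ and $X\subseteq S^*$ such that
\begin{enumerate}
\item[(a)] $X$ has order type $\rho(\alpha)$;
\item[(b)] $X$ is stationary in $\sup X$;
\item[(c)] the set $Y=\{\tau(a,m):a\in I(X),\ m>n\}$ has size less than $\rho(\alpha)$.
\end{enumerate}
Let $j\colon V_1[H]\to M$ be given by Lemma~\ref{measures}, so that $M$ is closed under $\lambda^+$-sequences. By elementarity it is enough to check the corresponding statements in $M$ for $\kappa_n\in j(\dom x)$ and $j[S^*]\subseteq j(S^*)$.

The order type of $j[S^*]$ is $\lambda^+$, which is $\rho(\kappa_n)^M$ by \eqref{arith}. Next, let $C$ be a club in $\sup j[\lambda^+]$. For club many $\eta<\lambda^+$, the set $C$ is unbounded in $\sup j[\eta]$. Choose such an $\eta$ in $S^*$. Since $\cf(\eta)<\kappa_n$, we have $j(\eta)=\sup j[\eta]\in C$. Finally, $I(j[S^*])=j[I(S^*)]$ because $\nu<\kappa_n$, and $j(\tau)(j(a),m)=j(\tau(a,m))$. So at most $\lambda$ values of $j(\tau)$ occur. This proves the claim.

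\medskip\noindent\emph{Step 4: the condition.}
Since $|I(X)|<\kappa_n$, there is $d\in H$ that lies below all the $d^{a,m}$ with $a\in I(X)$ and $m>n$, and below a witness to $\eta\in S^*$ for each $\eta\in X$. By the closure of $\mb D_{n+1}$, the sets $X$ and $Y$ and the restrictions to $I(X)$ of the choices in Step 2 belong to $V_1$. Also $\rho=\rho(\alpha)$ is computed in the same way there, and (a)--(c) hold there. Let
\[q=s\cat(x\restr\{\alpha\})\cat d.\]
Then $q\le p$ and $q\force X\subseteq\dot S$.

Let $G\ni q$ be $\mb P$-generic over $V_1$, and let $B$ be the subalgebra generated by $X$. By Lemma~\ref{cardinals}, $\rho$ is still regular. Moreover $X$ is still stationary in $\sup X$, as we see by pulling it back to $\rho$ along a continuous increasing cofinal map from $V_1$. For $y\in Y$ put
\[y^G=\{\beta:(u,\beta)\in y\text{ for some }u\in\textstyle\bigcup_mG_m\}.\]
By \eqref{read}, we have $\tau(a,m)^G=\{b_a\}\cap\kappa_{m-1}$ for all $a\in I(X)$ and $m>n$. Thus each $y^G$ has at most one element, and $B\cap\lambda=\bigcup_{y\in Y}y^G$. Therefore $|B\cap\lambda|\le|Y|<\rho$. By Lemma~\ref{type}, $B$ has order type $\rho$ and $\sup B=\sup X$. So $B$ reflects $\dot S^G$.
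\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K\subseteq\mb F$ be generic, and put $W=V[K]$ and $\kappa=\lambda^+$. The forcing $\mb F$ has size at most $\kappa$ and adds no $\lambda$-sequences. Hence in $W$ we have $\kappa^{<\kappa}=\kappa$, $2^\kappa=\kappa^+$ and $\Add(\kappa,1)=\mb A$. Define $\mb Q$ in $W$ as in Subsection~\ref{sub:square}, and let $Q\times G$ be generic over $W$ for $\mb Q\times(\mb P/K)$. We show that $W[Q][G]$ is the required model.

Let $T\subseteq\mb T$ be any filter generic over $W[Q][G]$. By Lemmas~\ref{tight} and~\ref{quotient} and Easton's lemma,
\begin{equation}\label{same}
W[Q][G][T]\text{ and }V[G]\text{ have the same $\lambda$-sequences of ordinals.}
\end{equation}
So $\lambda=\aleph_{\omega^2}$ and $\kappa=\aleph_{\omega^2+1}$ in these models and in all models between them.

We first check $\square(\kappa)$. In $W[Q][G][T]$ the generic coherent sequence has exactly one thread $D$, and $\acc(D)=T$ by Corollary~\ref{Q}(3). Since $\mb T$ is atomless, $T\notin W[Q][G]$. So there is no thread in $W[Q][G]$.

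Now let $S\subseteq\kappa$ be stationary in $W[Q][G]$, and let $\mathfrak A$ be an algebra on $\kappa$ there with fewer than $\lambda$ operations. Since $|\mb P/K|\le\kappa$, they have $\mb P/K$-names in $W[Q]$ that are coded by subsets of $\kappa$. As $\mb Q$ is $\kappa^+$-c.c., we get $S,\mathfrak A\in W[Q_\xi][G]$ for some $\xi<\kappa^+$, where $Q_\xi=Q\cap\mb Q_\xi$. Fix a $\mb Q_\xi\times(\mb P/K)$-name $\dot S$ for $S$.

Let $\dot E$ be a $(\mb Q_\xi*\mb T)\times(\mb P/K)$-name for a club of $\kappa$, forced to be disjoint from $\dot S$ if $\dot S$ is nonstationary. By Easton's lemma, $\mb P/K$ is $\kappa$-c.c.\ after $\mb Q_\xi*\mb T$. So some $\mb Q_\xi*\mb T$-name for a club is forced to be contained in $\dot E$, and by \eqref{book} we may take it to be some $\dot E_i$. By Corollary~\ref{Q}(2) there is $\beta\in S\cap Z_i$. Choose $T$ to contain a condition that forces $\beta\in\dot E_i$. Then $S$ meets $E$, so $S$ is stationary in $W[Q_\xi][T][G]$.

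By Corollary~\ref{Q}(1), this last model is an extension of $W[G]=V[G]$ by $\mb A$, that is, an extension of $V$ by $\mb A\times\mb P$. By Proposition~\ref{reflection}, it contains a subalgebra $B$ of $\mathfrak A$ that reflects $S$. By \eqref{same}, $B$ belongs to $W[Q][G]$ and reflects $S$ there as well. Hence $\Delta_{\aleph_{\omega^2},\aleph_{\omega^2+1}}$ holds in $W[Q][G]$.
\end{proof}

\section{Open questions}

Proposition~\ref{reflection} concerns the Cohen forcing of $V$, so it does not settle the question from \cite{FH} of whether Delta reflection can be made indestructible under all $\aleph_{\omega^2+1}$-directed closed forcing. In another direction, the Prikry forcing is needed in our proof because $\alpha$ is chosen after the name $\dot S$. We do not know whether the choices can be made in advance.

\begin{question}
Starting from infinitely many supercompact cardinals, can one arrange that, for some fixed sequence $\langle\alpha_n:n<\omega\rangle$, the product $\prod_n\mb L_n(\alpha_n)$ forces $\Delta_{\aleph_{\omega^2},\aleph_{\omega^2+1}}$?
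\end{question}

\end{document}
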